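# Palindromic Poincaré polynomials of Weyl groups: irredundant classification and exact enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list without repetition the palindromic Poincaré polynomials of lower Bruhat intervals in types $B_n$, $C_n$, $D_n$, $E_6$, $E_7$, $E_8$, decide which come from smooth Schubert varieties, and count them exactly. In types $B_n$ and $D_n$ their number is asymptotic to $\frac{3}{16}n2^n$ and is not P-recursive. In $E_6$, $E_7$, $E_8$ there are 85, 207 and 507.

## 1. Results

For $w$ in a finite Weyl group, let $P_w=\sum_{u\le w}q^{\ell(u)}$. By the Carrell–Peterson theorem, $P_w$ is palindromic exactly when the Schubert variety $X(w)$ is rationally smooth. In that case
$$P_w=\prod_{m\in M}[m+1]_q,\qquad [m]_q=1+q+\dots+q^{m-1},$$
for a unique multiset $M$ of positive integers, the *exponents* of $w$. This is due to Gasharov, Billey, Billey–Postnikov and Akyildiz–Carrell; see [Sl, Theorem 3.1].

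For a root system $X$, let $\mathrm{Pal}(X)$ be the set of these multisets. Let $\mathrm{Sm}(X)$ be the subset coming from smooth $X(w)$. The two sets coincide in simply laced types.

### Previously known results

* $\mathrm{Pal}(A_n)$ consists of the $2^n$ gapless multisets (defined below) with at most $n$ parts [BS]. The set $\mathrm{Pal}(F_4)$ was computed in [SZ], and $G_2$ is immediate.
* Burrull [Bu, Theorem 1.1] describes $\mathrm{Pal}(B_n)$ as the union of two overlapping families, indexed by $\Theta(4^n/n^{3/2})$ tuples. He asks for the intersection of the families, the number of distinct polynomials, and a classification in type $D$.
* Hong, Lee and Lee [HLL] classify and count the tangent spaces of smooth Schubert varieties, using a computer in the exceptional types. Together with the formula of [AC], this parametrizes $\mathrm{Sm}(X)$. In the classical types the parameter sets again have size $\Theta(4^n/n^{3/2})$.

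These parametrizations turn out to be exponentially redundant. Theorems 1 and 2 are the new results. They remove the redundancy and count the polynomials themselves, which answers Burrull's three questions. With the known cases, they give an irredundant list for every irreducible Weyl group.

### Classification

Multisets are finite and have positive parts; zeros are discarded. We write $+$ for the multiset sum and set $\max\emptyset=0$. Put $O_k=\{1,3,\dots,2k-1\}$. For $c\ge1$, put
$$\mathcal T_c=\{R:\ m\in R\text{ and }m>c\ \Rightarrow\ m-1\in R\}.$$
The members of $\mathcal T_1$ are called *gapless*.

For $k\ge1$, a multiset $M$ with $N=\max M$ is *$k$-full* if:

* $N\ge 2k-1$;
* $M$ contains every odd number below $k$ and every integer in $[k,N]$;
* every odd number in $[k,2k-1]$ other than $N$ is repeated in $M$.

Consider the following four classes.

**(I)** The gapless multisets.

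**(II)** The multisets $O_k+R$ with $k\ge2$, $R\in\mathcal T_k$ and $\max R\le 2k-3$.

**(III)** The non-gapless multisets that are $k$-full for some $k$.

**(IV)** The multisets $O_k+\{2k+1-c\}+R$ with $1\le c\le k$, $R\in\mathcal T_c$ and $\max R\le 2k-1-c$, omitting two cases:

* (i) $c=1$ and $\max R=2k-2$;
* (ii) $c=3$, $\max R=2k-4$, and either $k\ne4$ or $2\in R$.

**Theorem 1.** *The four classes are disjoint, and in (II) and (IV) the multiset determines the parameters. Let $n\ge2$, and consider only multisets with at most $n$ parts.*

*(a) $\mathrm{Pal}(B_n)=\mathrm{Pal}(C_n)=\mathrm I\sqcup\mathrm{II}\sqcup\mathrm{III}\sqcup\mathrm{IV}$, and $\mathrm{Sm}(B_n)=\mathrm I\sqcup\mathrm{II}\sqcup\mathrm{III}$.*

*(b) $\mathrm{Pal}(C_n)\setminus\mathrm{Sm}(C_n)$ consists of the gapless multisets with exactly $n$ parts that are $k$-full for no $k$, other than $\{1,2\}$ and $\{1,2,\dots,2,3,4,5\}$ (with one or more 2's).*

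*(c) For $n\ge4$, $\mathrm{Pal}(D_n)$ is obtained from $\mathrm{Sm}(B_n)$ by deleting $\{1,2,\dots,n\}$ and the members of (II) with $k\notin R$.*

*(d) For $n=6,7,8$, $\mathrm{Pal}(E_n)$ is obtained from $\mathrm{Pal}(D_n)$ by deleting $O_{n-1}+\{n-1\}$ and $\{1,2,\dots,n-1,n-1\}$, and adding the families below. These families are disjoint from each other and from $\mathrm{Pal}(D_n)$.*

| $(l,k)$ | family |
|---|---|
| (5,5) | $\{1,4,4,5,7,7\}+\mathcal T_5$ |
| (5,6) | $\{1,4,5,5,7,7,9\}+\mathcal T_6$ |
| (5,7) | $\{1,4,5,6,7,7,9,11\}$ |
| (6,5) | $\{1,4,5,7,8,11\}+\mathcal T_6$ |
| (6,6) | $\{1,5,5,7,8,9,11\}+\mathcal T_6$ |
| (6,7) | $\{1,5,6,7,8,9,11,11\}$ |
| (7,6) | $\{1,5,7,9,11,13,17\}+\mathcal T_7$ |
| (7,7) | $\{1,6,7,9,11,11,13,17\}$ |
| (8,7) | $\{1,7,11,13,17,19,23,29\}$ |

The labels $(l,k)$ are used in the proof.

### Enumeration

Let $y=x/(1-x)$. For $\varepsilon\in\{0,1\}$, define polynomials $g_k=g_k^\varepsilon(x)$ by $g_0=\varepsilon$, $g_1=(1-\varepsilon)x$ and, for $t\ge1$,
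$$g_{2t+1}=x(1-x),\qquad g_{2t}=x(1-x)-(1-x)x^t\sum_{j=0}^{t-1}g_j. \tag{1}$$
Set
$$H_\varepsilon=\frac{(1-x)^3}{x^2(1-2x)}\sum_{k\ge1}g_k^\varepsilon\,y^{2k},$$
$$L=\frac{x^2(1+xy)}{(1-2x)(1-xy^2)}-\frac{x^2+x^4y^6}{1-xy^2}-x^3y^2-x^4y^4 .$$

**Theorem 2.** *Let $b_n,\sigma_n,\gamma_n,d_n$ be the sizes of $\mathrm{Pal}(B_n)$, $\mathrm{Sm}(B_n)$, $\mathrm{Sm}(C_n)$, $\mathrm{Pal}(D_n)$. For $n\ge2$ (and $n\ge4$ for $d_n$),*
$$\sigma_n=2^n+n2^{n-3}+[x^n]\frac{H_1}{1-x},\qquad b_n=\sigma_n+[x^n]\frac{L}{1-x},$$
$$d_n=\sigma_n-2^{n-1},\qquad \gamma_n=b_n-2^{n-1}+[x^n](H_0-H_1+x^2+x^4y).$$
*Each of the four sequences equals*
$$\left(\tfrac3{16}n+\kappa\right)2^n+O(1.86^n),$$
*with a constant $\kappa$ depending on the sequence. None of them is P-recursive, that is, none satisfies a linear recurrence with polynomial coefficients. Finally, $|\mathrm{Pal}(E_n)|=85,\ 207,\ 507$ for $n=6,7,8$.*

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
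|---|---|---|---|---|---|---|---|
| $b_n$ | 5 | 13 | 31 | 70 | 157 | 350 | 770 |
| $\gamma_n$ | 5 | 12 | 29 | 67 | 150 | 335 | 740 |
| $\sigma_n$ | 5 | 11 | 24 | 53 | 117 | 257 | 560 |
| $d_n$ | | | 16 | 37 | 85 | 193 | 432 |

## 2. Tools

Identify the set $S$ of simple reflections with the vertices of the Dynkin diagram. Write $S(w)$ for the support of $w$, and $D_L(w)$, $D_R(w)$ for its descent sets. For $J\subseteq S$, let $u_J$ be the longest element of $W_J$, and let $\pi_J=P_{u_J}$. Inversion preserves $P_w$ and smoothness.

### Results of Richmond and Slofstra

A parabolic decomposition $w=vu$, with $v\in W^J$ and $u\in W_J$, is a *Billey–Postnikov (BP) decomposition* if $S(v)\cap J\subseteq D_L(u)$.

**(BP)** [RS1, Theorem 3.3 and §4]. For a BP decomposition, $P_w=P_v^JP_u$, where $P_v^J$ enumerates $[e,v]\cap W^J$ by length. Moreover, $X(w)$ is (rationally) smooth if and only if $X(u)$ and $X^J(v)\subseteq G/P_J$ are. The variety $X^J(v)$ may be computed in the subdiagram $S(v)$.

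**Staircase diagrams** [RS2, §§2, 3, 5, 6]. For every rationally smooth $w$ there are a partially ordered family $\mathfrak D$ of nonempty connected subsets of $S$, called *blocks*, and *labels* $\lambda_B\in W_B$ with the following properties. Here $\mathfrak D_s$ is the set of blocks containing $s$.

* **(S1)** No block contains another, and each $\mathfrak D_s$ is a chain. For adjacent $s,t$, the set $\mathfrak D_s\cup\mathfrak D_t$ is a chain in which $\mathfrak D_s$ and $\mathfrak D_t$ are intervals.
* **(S2)** Let $J_R(B)$, respectively $J_L(B)$, be the set of vertices of $B$ that lie in a lower, respectively higher, block. Then $J_R(B)\subseteq D_R(\lambda_B)$ and $J_L(B)\subseteq D_L(\lambda_B)$.
* **(S3)** Let $B_1,\dots,B_m$ be a linear extension of $\mathfrak D$, and let $v_i=\lambda_{B_i}u_{J_R(B_i)}$. Then $S(v_i)=B_i$ and $w=v_m\cdots v_1$. Each product $v_i\cdot(v_{i-1}\cdots v_1)$ is a BP decomposition with respect to $B_1\cup\dots\cup B_{i-1}$.
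* **(S4)** Either $\lambda_B=u_B$, or $\lambda_B=v\,u_{B\setminus s}$ for some $s\in B$. In the second case $v\in W_B^{B\setminus s}$ is non-maximal, $S(v)=B$, and $X^{B\setminus s}(v)$ is rationally smooth.

The elements $v$ in (S4) are listed in [RS1, Theorem 3.8]. There are none when $B$ is simply laced. We recall the list for types $B$ and $C$ in §3.

### Reading off exponents

Define rational functions $f_K$, for nonempty connected $K\subseteq S$, by requiring $\pi_J=\prod_{K\subseteq J}f_K$ for connected $J$. This identity then holds for all $J$. If $K$ has type $A_m$, then $f_K=[m+1]_q/[m]_q$.

Given $w$ and $\mathfrak D$, let $\mathcal F$ be the family of nonempty connected subsets of blocks. For $C\subseteq S$, put $F(C)=\prod_{K\in\mathcal F,\,K\subseteq C}f_K$.

**Lemma 3.**

*(a) $P_w=F(S)\prod_B P_{\lambda_B}/\pi_B$. Moreover, $X(w)$ is smooth if and only if every $X(\lambda_B)$ is smooth.*

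*(b) If connected sets $K_1,K_2,K_3$ share a vertex and their pairwise unions lie in $\mathcal F$, then $K_1\cup K_2\cup K_3\in\mathcal F$.*

*Proof.* (a) Apply (BP) to the products in (S3) and to $\lambda_{B_i}=v_i\,u_{J_R(B_i)}$. This gives the smoothness claim and the formula $P_w=\prod_BP_{\lambda_B}/\pi_{J_R(B)}$.

If $s,t\in J_R(B)$ are adjacent, then by (S1) the block $B$ has the same predecessor in $\mathfrak D_s$ as in $\mathfrak D_t$. So the connected subsets of $J_R(B_i)$ are exactly the connected subsets of $B_i$ that lie in an earlier block. Hence $\prod_B\pi_B/\pi_{J_R(B)}=F(S)$.

(b) Let $o$ be the common vertex. Suppose $B\prec B'\prec B''$ in $\mathfrak D_o$ and $K_i\subseteq B\cap B''$. If $s\in K_i\cap B'$ and $t\in K_i$ is adjacent to $s$, then $t\in B'$ by (S1). Thus $K_i\subseteq B'$. So the blocks containing $K_i$ form an interval of the chain $\mathfrak D_o$. Three pairwise intersecting intervals of a chain have a common element. ∎

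Let $t\notin C$. Suppose that the members of $\mathcal F$ containing $t$ and lying in $C\cup\{t\}$ are of type $A$ and are nested. Then they are paths starting at $t$, of sizes $1,\dots,a$ for some $a\ge0$. Therefore
$$F(C\cup\{t\})=[a+1]_q\,F(C).$$
We say that $t$ *contributes* $a$.

Suppose the next vertex adjoined has $t$ as its only neighbour so far, along a simple bond. Then it satisfies the same hypothesis and contributes at most $a+1$. Continuing along an arm gives:

**(T)** If the first vertex of an arm contributes at most $c$, then the contributions of the arm form a member of $\mathcal T_c$.

### Realizing exponents

Suppose $B\subseteq S$ and $J=B\cap S(w)\subseteq D_L(w)$. *Gluing $B$ on the left* produces $w'=(u_Bu_J)\cdot w$.

This is a BP decomposition with respect to $S(w)$, and its base is a flag variety. So $P_{w'}=P_w\pi_B/\pi_J$, and both smoothness and rational smoothness are preserved. Also $D_R(w)\subseteq D_R(w')$. Since $u_Jw$ has no left descent in $B$, we have $B\subseteq D_L(w')$. Gluing on the right is symmetric.

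**Lemma 4 (attaching a tail).** *Let $w$ be rationally smooth. Let $t_{2-c},\dots,t_0,t_1,\dots,t_p$ be a path of type $A$, with $t_i\in D_L(w)$ for $i\le0$ and $t_i\notin S(w)$ for $i>0$. Then any $R\in\mathcal T_c$ with at most $p$ parts can be added to the exponents of $w$ by left gluings. The same holds on the right.*

*Proof.* List the parts of $R$ that are at least $c$ in increasing order, and then the other parts in decreasing order. The resulting sequence has $a_1\le c$ and $a_{i+1}\le a_i+1$. At step $i$, glue $\{t_{i-a_i+1},\dots,t_i\}$. This multiplies the polynomial by $[a_i+1]_q$. ∎

## 3. Covering families

Define
$$\mathcal U_k=O_k+\mathcal T_k\quad(k\ge1),\qquad \mathcal V_{k,c}=O_k+\{2k+1-c\}+\mathcal T_c\quad(1\le c\le k),$$
$$\mathcal D_k=O_k+\{k\}+\mathcal T_{k+1}=\{O_k+R: R\in\mathcal T_k,\ k\in R\}\quad(k\ge3).$$
Let $\mathcal U=\bigcup\mathcal U_k$ and $\mathcal V=\bigcup\mathcal V_{k,c}$.

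**Proposition 5.** *Among multisets with at most $n$ parts, the following hold.*

*(a) $\mathrm{Pal}(B_n)=\mathcal T_1\cup\mathcal U\cup\mathcal V$ and $\mathrm{Sm}(B_n)=\mathcal T_1\cup\mathcal U$. The set $\mathrm{Sm}(C_n)$ consists of $\mathcal U\cup\mathcal V$ and the gapless multisets with fewer than $n$ parts.*

*(b) $\mathrm{Pal}(D_n)$ consists of $\mathcal D_3,\dots,\mathcal D_{n-1}$ and the gapless multisets other than $\{1,\dots,n\}$.*

*(c) $\mathrm{Pal}(E_n)$ consists of $\mathcal D_3,\dots,\mathcal D_{n-2}$, the families in Theorem 1(d), and the gapless multisets other than $\{1,\dots,n\}$ and $\{1,\dots,n-1,n-1\}$.*

The first equality in (a) reformulates the theorem of [Bu]. The other classical cases could also be extracted from [HLL] and [AC]. We give one direct argument for all cases.

### Proof of (a)

Number the vertices $1,\dots,n$, with the double bond between 1 and 2. By [RS1, Theorem 3.8], the non-maximal labels on $B=[1,r]$, for $r\ge2$, are:

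1. $\alpha_j=s_j\cdots s_2s_1s_2\cdots s_r\cdot u_{[1,r-1]}$ for $1\le j<r$, smooth in type $C$ only;
2. exactly one label $v\,u_{B\setminus i}$ for each $1<i<r$, smooth in type $C$ only;
3. $\beta=s_r\cdots s_1\cdot u_{[2,r]}$, smooth in type $B$ only.

In items 1 and 3 the quotient interval is a chain. So $\alpha_j$ has exponents $O_{r-1}+\{r+j-1\}$, and $\beta$ has exponents $\{1,\dots,r\}$.

As signed permutations,
$$\alpha_j=(\bar1,\dots,\overline{j-1},\overline{j+1},\dots,\bar r,\bar j),\qquad 
\alpha_j^{-1}=(\bar1,\dots,\overline{j-1},\bar r,\bar j,\dots,\overline{r-1}).$$
Thus $D_R(\alpha_j)=B\setminus\{r\}$ and $D_L(\alpha_j)=B\setminus\{j+1\}$.

We have $\alpha_j^{-1}=v\,u_{B\setminus\{j+1\}}$ with $v=(1,\dots,j-1,r,\overline{r-1},\dots,\bar j)$. This $v$ has full support because its last entry is negative. Since $\alpha_j^{-1}$ is rationally smooth and non-maximal, the labels in item 2 are exactly the $\alpha_j^{-1}$ with $j\le r-2$.

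*Necessity.* Let $M$ be the exponents of $w$. Suppose first that no block contains $\{1,2\}$. Then vertices 1 and 2 each contribute at most 1. By (T), $M$ is gapless, and it either has fewer than $n$ parts or lies in $\mathcal U_1$.

Otherwise exactly one block $B=[1,r]$ contains $\{1,2\}$, and all other labels are maximal. By Lemma 3(a), $M$ consists of the exponents of $\lambda_B$ and the contributions of $r+1,\dots,n$.

If $r+1$ contributes $a\ge1$, then another block $B'$ contains the last $a-1$ vertices of $B$. Since $B\not\subseteq B'$, we get $a\le r$. If $\lambda_B=\alpha_j^{\pm1}$, then by (S2) the set $B\cap B'$ omits $r$ or $j+1$, so $a\le r-j$. Now (T) gives:

* $M\in\mathcal U_r$ if $\lambda_B=u_B$;
* $M\in\mathcal V_{r-1,r-j}$ if $\lambda_B=\alpha_j^{\pm1}$;
* $M\in\{1,\dots,r\}+\mathcal T_r\subseteq\mathcal T_1$ if $\lambda_B=\beta$.

Smoothness excludes the second case in type $B$ and the third case in type $C$.

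*Sufficiency.* Attaching left tails to $u_{[1,r]}$ and to $\alpha_j$ gives $\mathcal U_r$ and $\mathcal V_{r-1,r-j}$. Attaching right tails to $\beta$ gives every gapless multiset with maximum $r\ge2$. The remaining nonempty gapless multisets lie in $\mathcal U_1$. Finally, attaching a tail on $[2,n]$ to the identity gives every gapless multiset with fewer than $n$ parts, smoothly in both types.

### Proof of (b) and (c)

Take the diagram to be a path with an extra vertex 0 joined to vertex 3. The path is $[2,n]$ for $D_n$ and $[1,n-1]$ for $E_n$. The connected subsets that are not paths are
$$\mathsf D_k=\{0\}\cup[2,k]\quad(k\ge4),\qquad \mathsf E_l=\{0\}\cup[1,l-1]\quad(l\ge5).$$
They have types $D_k$ and $E_l$, where $E_5=D_5$. The exponents of $D_k$ are $O_{k-1}+\{k-1\}$.

All labels are maximal, so $P_w=F(S)$. For $i\in\{1,2\}$ and $j\ge4$, Lemma 3(b) gives
$$[i,j],\ \ \{0\}\cup[i,3],\ \ \{0\}\cup[3,j]\in\mathcal F\quad\Longrightarrow\quad\{0\}\cup[i,j]\in\mathcal F. \tag{2}$$

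*Necessity when $\mathsf D_4\notin\mathcal F$.* By (2), there are two arms such that no member of $\mathcal F$ meets both. Root the diagram at the end of the third arm, and adjoin the vertices in order of distance from the root.

Each vertex contributes the size of the longest member running from it towards the root. The root contributes at most 1, and every other vertex contributes at most one more than its parent. So $M$ is gapless.

No path has $n$ vertices, and in $E_n$ only one path has $n-1$ vertices. This gives the stated exclusions.

*Necessity when $\mathsf D_4\in\mathcal F$.* Let $k$ be maximal with $\mathsf D_k\in\mathcal F$. By (2), the sets $[2,k+1]$ and $\{0\}\cup[3,k+1]$ are not both in $\mathcal F$. So when vertex $k+1$ is adjoined to the smaller vertices, its members are nested paths. It contributes at most $k$, unless $[1,k+1]\in\mathcal F$, in which case it contributes $k+1$. In type $D$, (T) therefore gives $M\in\mathcal D_{k-1}$.

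In type $E$, suppose first that $\mathsf E_5\notin\mathcal F$. By (2), the sets $[1,4]$ and $\{0,1,2,3\}$ are not both in $\mathcal F$. So vertex 1, adjoined to $\mathsf D_k$, contributes some $b\le k$. If vertex $k+1$ contributes $k+1$, then $b=k$. In either case $b$ and the contributions of the arm form a member of $\mathcal T_k$. Hence $M\in\mathcal D_{k-1}$, with $k\le n-1$.

Otherwise let $l\ge5$ be maximal with $\mathsf E_l\in\mathcal F$. Then $k\ge l-1$. If $k\ge l$, then $[1,l]\notin\mathcal F$ by (2). So every member inside $\mathsf E_l\cup\mathsf D_k$ lies in $\mathsf E_l$ or in $\mathsf D_k$, and
$$F(\mathsf E_l\cup\mathsf D_k)=\pi_{\mathsf E_l}\,\pi_{\mathsf D_k}/\pi_{\mathsf D_{l-1}}.$$
The rest of the arm contributes a member of $\mathcal T_l$ if $k=l-1$, and of $\mathcal T_k$ if $k\ge l$.

The pair $(l,k)=(5,4)$ gives $\mathcal D_4$. Substituting the exponents of $D_k$ and $E_l$ for the other pairs gives the table in Theorem 1(d). Compare the exceptional elements studied in [Sl].

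*Sufficiency for the table and the $\mathcal D_k$.* For the table, start from $u_{\mathsf E_l}$, glue $\mathsf D_k$ on the left if $k\ge l$, and attach a left tail. For $\mathcal D_{k-1}$ in type $D$, attach a tail to $u_{\mathsf D_k}$.

For $\mathcal D_{k-1}$ in type $E$, we must add to the exponents of $u_{\mathsf D_k}$ a nonempty $R\in\mathcal T_k$ with at most $n-k$ parts.

* If $k\in R$, glue $[1,k]$ on the left, and attach $R-\{k\}\in\mathcal T_{k+1}$ as a left tail.
* If $k\notin R$, all parts are below $k$. Choose a part $b$, glue $[1,b]$ on the right, and attach $R-\{b\}$ as a left tail.

*Sufficiency for gapless $M$.* If $M$ has fewer than $n$ parts, attach it to the identity as a tail on the long path. Otherwise let $h=\max M<n$, and let $a$ be the least repeated part. Let $Q_a=\{0\}\cup[3,a+1]$, a path with $a$ vertices.

* In type $D$, start from $u_{[2,h+1]}$ and glue $Q_a$ on the right.
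* In type $E$ with $a<h$, start from $u_{[1,h]}$ and glue $Q_a$ on the right.
* In type $E$ with $a=h$, we have $h\le n-2$. Start from $u_{Q_h}$, and glue $[2,h+1]$ and then $[1,h]$ on the right.

The exponents are now $\{1,\dots,h\}+\{a\}$ in the first two cases, and $\{1,\dots,h\}+\{h,h\}$ in the third. The remaining parts of $M$ are at most $h$, so they can be attached as a left tail. ∎

**Remark.** A tuple in Burrull's set $\mathcal C_n$ either starts with 0, or has a longest prefix of the form $(1,3,\dots,2k-1)$. The first kind gives the gapless multisets with fewer than $n$ parts. The second kind gives $\mathcal V_{k,c}$ if the next entry is $2k+1-c>k$, and $\mathcal U_k$ otherwise. So his "type $B$ family" is exactly $\mathrm{Sm}(C_n)$. Theorem 1(b) therefore determines its intersection with his "type $A$ family". That intersection has $2^n-(b_n-\gamma_n)$ elements.

## 4. Proof of Theorem 1

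**Step 1: the families $\mathcal U_k$.** Let $M=O_k+R$ with $R\in\mathcal T_k$, and let $N=\max M$.

If $k\ge2$ and $\max R\le2k-3$, then $M$ is in (II). Here $N=2k-1$ and $N-1\notin M$, so $M$ determines $k$ and $R$.

Otherwise $\max R\ge2k-2$ and $R\supseteq[k,\max R]$, so $M$ is $k$-full. Conversely, if $M$ is $k$-full, then $M-O_k\supseteq[k,N-1]$, so $M\in\mathcal U_k$.

A gapless or $k$-full multiset with $N\ge2$ contains $N-1$. Hence
$$\mathcal T_1\cup\mathcal U=\mathrm I\sqcup\mathrm{II}\sqcup\mathrm{III},$$
and each member of (II) lies in exactly one $\mathcal U_k$.

**Step 2: the families $\mathcal V_{k,c}$.** Let $M=O_k+\{m\}+R$, where $m=2k+1-c>k$ and $R\in\mathcal T_c$.

If $\max R\ge m-1$, then $\{m\}+R\in\mathcal T_c\subseteq\mathcal T_k$, so $M\in\mathcal U_k$.

Now assume $\max R\le m-2$. Then $\max M\in\{2k-1,2k\}$ determines $k$, and $m=\max(M-O_k)$ determines $c$ and $R$. We have $M\notin\mathcal U_k$ because $m-1\notin M-O_k$. We have $M\notin\mathcal U_j$ for $j>k$ because $2j-1>\max M$.

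If $k=1$, then $M=\{1,2\}$. This multiset falls under (i), is gapless, and is not in $\mathcal U$.

Let $k\ge2$, and suppose that $M$ is gapless or lies in $\mathcal U_j$ with $j<k$. Then $M\supseteq[k-1,2k-1]$. Since $2k-2\in M$, either $m=2k$ and $\max R=2k-2$, or $m=2k-2$. In the latter case $c=3\le k$, and $2k-4\in M$ forces $\max R=2k-4$. So only the following multisets can lie in $\mathcal T_1\cup\mathcal U$, and we test each one.

* If $c=1$ and $\max R=2k-2$, then $M$ is gapless with 1 repeated. So $M\in\mathcal U_1$.
* If $c=3$ and $\max R=2k-4$, then $M-O_{k-2}=R+\{2k-3,2k-2,2k-1\}$ contains $[3,2k-1]$.
  * For $k\ge5$, and for $k=4$ with $2\in R$, this gives $M\in\mathcal U_{k-2}$.
  * For $k=3$, the multiset $M$ is gapless. It lies in $\mathcal U_1$ if $1\in R$. Otherwise $M=\{1,2,\dots,2,3,4,5\}$, which is $j$-full for no $j$.
  * For $k=4$ with $2\notin R$, we have $2\notin M$, so $M\notin\mathcal T_1\cup\mathcal U_1\cup\mathcal U_2$. Also $M-O_3$ contains 6 but not 5, so $M\notin\mathcal U_3$.

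Therefore $\mathcal V\setminus(\mathcal T_1\cup\mathcal U)=\mathrm{IV}$. The gapless members of $\mathcal V\setminus\mathcal U$ are $\{1,2\}$ and $\{1,2,\dots,2,3,4,5\}$. With Proposition 5(a), this proves (a) and (b).

**Step 3: type $D$.** Every 1-full or 2-full multiset is gapless. So a member of (III) is $k$-full for some $k\ge3$, and it lies in $\mathcal D_k$ because $k\in M-O_k$.

A member $O_k+R$ of (II) lies in some $\mathcal D_j$ exactly when $k\in R$. Note that $k\in R$ forces $k\ge3$.

A $k$-full multiset with $k\ge3$ has a repeated part below its maximum. So neither $\{1,\dots,n\}$ nor $\{1,\dots,n-1,n-1\}$ lies in any $\mathcal D_k$. This proves (c).

**Step 4: type $E$.** The only member of $\mathcal D_{n-1}$ with at most $n$ parts is $O_{n-1}+\{n-1\}$. It belongs to (II), so it is not gapless and lies in no other $\mathcal D_k$. By Step 3 and Proposition 5(c), it remains to check disjointness.

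For $n\le8$, all tail parts in the table are at most 7. The nine rows are therefore distinguished by their parts greater than 7.

A member of $\mathcal T_1\cup\mathcal U$ contains all odd numbers below its maximum $N$. In the table this happens only in rows (5,5), (5,6) and (6,6), with 3 in the tail. In these cases $N-1\notin M$, so $M$ would belong to (II), with $k=4,5,6$ respectively. But $M-O_k$ is then $\{4,4,7,a\}$ with $0\le a\le5$, or $\{4,5,7\}$, or $\{5,8\}$. None of these lies in the corresponding $\mathcal T_k$. ∎

## 5. Proof of Theorem 2

Give a multiset with $p$ parts the weight $x^p$. Dividing a generating function by $1-x$ then counts multisets with at most $n$ parts. For $h\ge c-1$, the members of $\mathcal T_c$ with maximum at most $h$ have generating function
$$(1-x)^{1-c}(1+y+\dots+y^{h-c+1}). \tag{3}$$

### Classes (I), (II) and (IV)

Class (I) has generating function $1/(1-y)$. It has $2^n$ members with at most $n$ parts, and $2^{n-1}$ members with exactly $n$ parts.

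By (3), class (II) has generating function
$$x\sum_{k\ge2}y^{k-1}(1+\dots+y^{k-2})=\frac{x^2(1-x)^2}{(1-2x)^2}.$$
So it has $n2^{n-3}$ members with at most $n$ parts.

The members of (II) with $k\notin R$ have generating function $x\sum_{k\ge2}y^{k-1}=x^2/(1-2x)$. There are $2^{n-1}-1$ of them with at most $n$ parts. Hence $d_n=\sigma_n-2^{n-1}$.

For class (IV), put $k=c+d$. Before the omissions, (3) gives
$$\sum_{c\ge1,\ d\ge0}x^{d+2}y^{c-1}(1+\dots+y^{2d})=\frac{x^2(1+xy)}{(1-2x)(1-xy^2)}.$$
Omission (i) removes $\sum_{k\ge1}x^{k+1}y^{2k-2}$. Omission (ii) removes $x^3y^2$ for $k=3$, then $x^4y^4$ for $k=4$, and $x^{k-1}y^{2k-4}$ for each $k\ge5$. The result is $L$.

### Full multisets

A multiset can be $k$-full for several $k$, so we sort by the least such $k$, which we call its *index*. If $\varepsilon=1$, we also declare the gapless multisets to be 0-full. If $\varepsilon=0$, nothing is 0-full.

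**Claim.** For $N\ge2k$, the multisets with maximum $N$ and index $k$ have generating function $g_ky^N$.

For each $i\le N$, divide the generating function of the allowed multiplicities of $i$ by $y$. This gives the following weights.

| present | absent | unrestricted | exactly once | repeated |
|---|---|---|---|---|
| $1$ | $1/y$ | $1/x$ | $1-x$ | $x$ |

For index $k$, the numbers $i\ge2k$ need only be present. So the total weight comes from the numbers below $2k$. The cases $k=0,1$ are immediate.

Let $k\ge2$. A $k$-full multiset fails to be $(k-1)$-full exactly when $k-1$ is even and absent, or is odd and occurs exactly once.

* Let $k=2t+1$. The absence of $2t$ excludes every smaller index. There are $t-1$ unrestricted even numbers and $t+1$ repeated odd numbers. The weight is $x^{1-t}y^{-1}x^{t+1}=x(1-x)$.
* Let $k=2t$. Then $2t-1$ occurs once, and $2t+1,2t+3,\dots,4t-1$ are repeated. This has weight $(1-x)x^t$, and it excludes the indices $t,\dots,2t-1$. The choices for $1,\dots,2t-2$ have total weight $x^{1-t}$. By induction, those giving index $j<t$ have weight $g_j$. So the weight is $(1-x)x^t\bigl(x^{1-t}-\sum_{j<t}g_j\bigr)$.

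This is the recurrence (1), so the claim holds.

For $N=2k-1$, the only change is that $N$ must be present rather than repeated. This gives $g_ky^{2k-1}/x$. Summing over $k\ge1$ and $N\ge2k-1$ gives
$$\Bigl(\frac1{xy}+\frac1{1-y}\Bigr)\sum_{k\ge1}g_ky^{2k}=H_\varepsilon.$$

Thus $H_1$ counts class (III), and $H_0-H_1$ counts the gapless multisets that are $k$-full for some $k\ge1$. The formulas for $\sigma_n$, $b_n$ and $\gamma_n$ now follow from Theorem 1. The table of values comes from the expansions
$$H_1=x^5+4x^6+12x^7+31x^8+\cdots,$$
$$H_0-H_1=x+x^2+3x^3+6x^4+12x^5+24x^6+48x^7+97x^8+\cdots,$$
$$L=2x^3+5x^4+10x^5+23x^6+53x^7+117x^8+\cdots.$$

### Type $E$

The set $\mathcal T_c$ has $c+1$ members with at most one part, and $\binom{c+2}2+1$ members with at most two parts. So the table in Theorem 1(d) contributes 2, 16 and 77 multisets for $n=6,7,8$. Adding $d_n-2$ gives 85, 207 and 507.

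### Asymptotics

For $|x|\le r<1$, the recurrence (1) gives $|g_{2t}|\le2+2tr^t\max_{j<t}|g_j|$. So the $g_k$ are uniformly bounded there. Hence $G(z)=\sum_{k\ge0}g_kz^k$ is holomorphic for $|x|,|z|<1$. By (1),
$$G(z)=\varepsilon+(1-\varepsilon)xz+\frac{x(1-x)z^2}{1-z}-\frac{(1-x)xz^2}{1-xz^2}\,G(xz^2). \tag{4}$$

Let $\rho\in(\frac12,1)$ be the solution of $xy^2=1$. Put $z_0=y^2$ and $z_{j+1}=xz_j^2$, so that $z_j=y^2(xy^2)^{2^j-1}$. On the disc $|x|<\rho$, the functions $z_j$ tend to 0 locally uniformly. Iterating (4) therefore continues $G(y^2)$, and with it $H_\varepsilon$, meromorphically to this disc. Poles can occur only where some $z_j=1$.

Each $z_j$ is a power series in $x$ with nonnegative coefficients, and $z_j(\rho)=1/\rho>1$. So $z_j=1$ has a unique root $x_j\in(0,\rho)$. This root is simple, and $|z_j|<1$ for $|x|<x_j$. Since $z_{j+1}(x_j)=x_j<1$,
$$\tfrac12=x_0<x_1<x_2<\dots<\rho.$$
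Moreover $z_1(0.538)<1$, so $x_1>0.538>1/1.86$.

The only complex solution of $z_0=1$ is $x=\frac12$. So $\frac12$ is the only pole of our generating functions in $|x|<x_1$. By (4), as $x\to\frac12$,
$$\frac{H_\varepsilon}{1-x}\sim\frac1{16(1-2x)^2}.$$
The functions $L$ and $H_0-H_1$ have at most simple poles there. Subtracting principal parts and adding the term $n2^{n-3}$ gives the stated asymptotics, with leading coefficient $\frac18+\frac1{16}=\frac3{16}$.

### Failure of P-recursiveness

Fix $j\ge1$. By (4), $G(z_j)$ has a simple pole at $x_j$, with residue independent of $\varepsilon$. Applying (4) again shows that $G(z_{j-1})$ has a double pole at $x_j$.

For $i<j$ we have $z_i(x_j)>1$. So (4) carries this double pole down to $G(z_0)$, and hence to $H_\varepsilon$. Its leading coefficient does not depend on $\varepsilon$.

Up to rational functions, the generating functions of $\sigma_n$, $b_n$ and $d_n$ equal $H_1/(1-x)$, and that of $\gamma_n$ equals $yH_1+H_0$. Each of them therefore has a pole at every $x_j$ with $j\ge1$.

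The generating function of a P-recursive sequence satisfies a linear differential equation with polynomial coefficients, so it has only finitely many singularities. Hence none of the four sequences is P-recursive. ∎
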